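\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{exmp}{Example}
\newtheorem{REM}{Remark}
\newtheorem{fact}{Fact}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\IH}{\operatorname{IH}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{Kazhdan-Lusztig polynomials for\\ permutations of bounded width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billey and Warrington showed that Deodhar's mask formula computes the Kazhdan-Lusztig polynomials $P_{x,w}$ without correction terms exactly when $w$ is 321-hexagon-avoiding. Such a permutation moves at most three entries across any cut of $\{1,\ldots,n\}$. We treat all permutations that move at most $d$ entries across each cut, for arbitrary $d$. We prove that $P_{x,w}$ is then given by a product of $n$ matrices taken from a finite list depending only on $d$. Consequently these polynomials can be computed with a linear number of ring operations, and every periodic family of them has a rational generating function. This includes the $k\times m$ rectangles for every $k$, extending the formulas of Billey and Warrington for $k=2,3$. Inverse Kazhdan-Lusztig polynomials and intersection cohomology Poincar\'e polynomials admit formulas of the same kind.
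\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The polynomials $P_{x,w}$ of Kazhdan and Lusztig \cite{KL1} describe a distinguished basis of the Hecke algebra. For the symmetric group $\fS_n$ they also record the local intersection cohomology of Schubert varieties \cite{KL2}. They are defined by a recursion over the Bruhat interval $[x,w]$, and this interval is usually of size at least exponential in $n$.

The non-recursive formulas that hold in general \cite{Brenti,BC} are sums of exponentially many terms. Efficient formulas are known for special families. These include Grassmannian and covexillary Schubert varieties \cite{LS,Lascoux,JW}, Boolean elements \cite{Marietti}, and the families studied in \cite{SSV,BS}. Deodhar \cite{Deodhar} expresses $P_{x,w}$ as a sum over a recursively selected set of masks on a reduced expression. Billey and Warrington \cite{BW} proved that no selection is needed precisely when $w$ is 321-hexagon-avoiding, and Jones \cite{Jones} described the selection for maximally-clustered hexagon-avoiding $w$.

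A useful feature of the formula in \cite{BW} is that it is local. It can be evaluated by sweeping across the heap of $w$ while keeping a bounded amount of information. In this way Billey and Warrington obtained rational generating functions for rectangular heaps with two and three rows. With four rows the hexagon appears. From then on one must subtract other Kazhdan-Lusztig basis elements, whose multiplicities are determined by degree conditions involving the whole permutation.

In this paper we show that locality survives all of these subtractions. For $w\in\fS_n$ put
\[
 r_c(w)=\#\{i\le c: w(i)>c\},
\]
and define the \emph{width} of $w$ to be $\max_c r_c(w)$. A permutation has width at most $d$ if it has a reduced expression using no generator more than $d$ times, or if $|w(i)-i|\le d$ for all $i$. In Section~\ref{sec:codes} we encode each $w\in\fS_n$ of width at most $d$ as a word of length $n$, its \emph{code}, in a finite alphabet $\Sigma_d$. Let $w_0$ denote the longest element of $\fS_n$.

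\begin{thm}\label{mainthm}
Fix $d\ge1$. There are an integer $D$, a row vector $\lambda$ and a column vector $\eta$ in $\bbZ^D$, and $D\times D$ matrices $M_{\alpha,\beta}$, $M^*_{\alpha,\beta}$ over $\bbZ[q^{\pm1/2}]$, indexed by $\alpha,\beta\in\Sigma_d$, with the following property. For every $n$ and all $x,w\in\fS_n$ of width at most $d$, with codes $\alpha_1\cdots\alpha_n$ and $\beta_1\cdots\beta_n$,
\begin{enumerate}
\item $P_{x,w}=\lambda\, M_{\alpha_n,\beta_n}\cdots M_{\alpha_1,\beta_1}\,\eta$;
\item $P_{w_0w,\,w_0x}=\lambda\, M^*_{\alpha_n,\beta_n}\cdots M^*_{\alpha_1,\beta_1}\,\eta$.
\end{enumerate}
\end{thm}

If $x\le w$, then $x$ has width at most that of $w$. So part 1 gives every $P_{x,w}$ for such a $w$.

\begin{REM}
A 321-avoiding permutation with some $r_c\ge4$ contains the hexagon pattern $[5,6,7,8,1,2,3,4]$. Hence the permutations of \cite{BW} have width at most $3$. The Boolean elements of \cite{Marietti} in type $A$ have width at most $1$. Theorem~\ref{mainthm} assumes no pattern avoidance and no small resolution. As far as we know, no polynomial-time algorithm was available for all permutations of width at most $d$, or for the 321-avoiding ones among them when $d\ge4$.
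\end{REM}

\begin{REM}
We build on the induction of cells and $W$-graphs due to Geck \cite{Geck03} and Howlett and Yin \cite{HY}. In particular we use Hahn's observation \cite{Hahn} that induction is given by universal formulas in Gyoja's $W$-graph algebra \cite{Gyoja}. The related hybrid bases of Grojnowski and Haiman \cite{GH} yield a factorization of the matrix $(P_{x,w})$ into matrices of size $n!$ \cite{BMS}. The new points here are a two-sided form of induction and the proof that a single ring of finite rank controls every step.
\end{REM}

\begin{REM}
Our construction uses subtraction. It therefore does not give a positive combinatorial rule, and Deodhar's problem of describing a set of masks remains open. The value of $D$ produced by the proof is very large, and we have not tabulated the matrices.
\end{REM}

Section~\ref{sec:prelim} fixes notation and recalls what we need about cells. Codes are defined in Section~\ref{sec:codes}. Section~\ref{sec:finite} contains two finiteness lemmas for the Hecke algebra. In Section~\ref{sec:ring} they are used to construct the ring of finite rank, and Theorem~\ref{mainthm} is deduced in Section~\ref{sec:pf}. Section~\ref{sec:appl} gives the applications, and Section~\ref{sec:example} works out an example.

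\section{Preliminaries}\label{sec:prelim}

Let $s_i=(i,i+1)$, let $l$ be the length function, and regard $\fS_n$ as a subgroup of $\fS_{n+1}$. Put $v=q^{-1/2}$ and $A=\bbZ[v,v^{-1}]$. The Hecke algebra $\cH(\fS_n)$ has the $A$-basis $H_w=v^{l(w)}T_w$, with $H_s^2=(v^{-1}-v)H_s+1$. The bar involution is the ring automorphism with $\bar v=v^{-1}$ and $\overline{H_s}=H_s+v-v^{-1}$.

We write $C_w$ for the element called $C'_w$ in \cite{KL1}. It is the unique bar-invariant element of the form
\[
 C_w=\sum_{x\le w}h_{x,w}H_x,\qquad h_{w,w}=1,\qquad h_{x,w}\in v\bbZ[v]\ \text{ for } x<w,
\]
and $h_{x,w}=v^{l(w)-l(x)}P_{x,w}(v^{-2})$. The inversion formula \cite[Theorem~3.1]{KL1} reads
\begin{equation}\label{inversion}
 H_w=\sum_x(-1)^{l(w)-l(x)}h_{w_0w,\,w_0x}\,C_x .
\end{equation}

Let $f$ be an $A$-linear map between free modules with given bases. Write its matrix as $\sum_i v^if_i$ with integer matrices $f_i$. We call the $f_i$ the \emph{coefficients} of $f$, and we put $\bar f=\sum_iv^{-i}f_i$. In the basis $\{C_w\}$, left or right multiplication by $H_s$ involves only the powers $v^{-1},1,v$ \cite{KL1}. A ring has \emph{finite rank} if it is finitely generated as an abelian group.

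We use two known facts about cells.

\begin{fact}\label{fact:ideal}
For each $N$, the $C_x$ such that $x$ has a decreasing subsequence of length $N+1$ span a two-sided ideal of $\cH(\fS_n)$.
\end{fact}

This follows from Schensted's theorem and the description of the two-sided cell order by dominance; see \cite[Section~5]{Geck06}.

\begin{fact}\label{fact:P15}
$\cH(\fS_j)$ has a filtration $0=I_0\subset I_1\subset\cdots\subset I_m=\cH(\fS_j)$ by two-sided ideals, each spanned by some of the $C_y$, with the following property. On each $I_i/I_{i-1}$, in the basis $\{C_y\}$, the coefficients of left multiplications commute with the coefficients of right multiplications.
\end{fact}

For the filtration by Lusztig's $\mathbf a$-function, these are properties P4 and P15 of \cite[Chapters~14 and~15]{Lusztig}.

The next lemma is the usual construction of a canonical basis, with operators in place of scalars; compare \cite[Section~2]{Hahn}. Suppose a basis is divided into finitely many linearly ordered blocks. Call $f$ \emph{unitriangular} if $f-1$ maps each block into the span of the lower blocks.

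\begin{lem}\label{lem:canon}
Let $\cE$ be an $A$-algebra of endomorphisms containing the projections onto the blocks. Assume that each element of $\cE$ has finitely many nonzero coefficients, and that these lie in $\cE$. Let $\Psi\in\cE$ be unitriangular. If $U-1$ has entries in $v\bbZ[v]$ and $\Psi\bar U=U$, then $U$ is unitriangular and $U,U^{-1}\in\cE$.
\end{lem}

\begin{proof}
We have $U-\bar U=(\Psi-1)\bar U$. So $U-1$ is the part of $(\Psi-1)\bar U$ involving positive powers of $v$. Each block row of $(\Psi-1)\bar U$ involves only higher block rows of $\bar U$. Descending induction on the block rows shows that $U$ lies in $\cE$ and is unitriangular. Finally, $U^{-1}=\sum_i(1-U)^i$ is a finite sum.
\end{proof}

In both of our applications, $\Psi$ is the $A$-linear map sending each vector of an auxiliary basis to its image under the bar involution, and $U$ sends the auxiliary basis to $\{C_w\}$. The equation $\Psi\bar U=U$ then says that the $C_w$ are bar-invariant.

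\section{Width and Codes}\label{sec:codes}

From now on $d\ge1$ is fixed. Recall that $x\le z$ implies $r_c(x)\le r_c(z)$. For $a,k\ge0$ put
\[
 E_{a,k}=\{z\in\fS_{a+k}: r_c(z)\le d\text{ for all }c\le a\}.
\]
We call $\{a+1,\ldots,a+k\}$ the \emph{window}. Let $G_k$ be its symmetric group, which we identify with $\fS_k$. The set $E_{a,k}$ is a lower Bruhat ideal, and it is stable under left and right multiplication by $G_k$.

A \emph{placement} of size $k$ is a partial injection $\gamma$ from $\{1,\ldots,k\}$ to itself. Its \emph{deficiency} is $j(\gamma)=k-|\dom\gamma|$. We only consider placements with $j(\gamma)\le d$. The placement of $z\in E_{a,k}$ is defined by
\[
 \gamma(i)=z(a+i)-a\quad\text{whenever } z(a+i)>a .
\]
Its deficiency is $r_a(z)$. For $0\le j\le d$, let $O_{a,j}$ be the set of $z\in E_{a,j}$ whose placement is empty. Thus $O_{n,0}$ is the set of permutations in $\fS_n$ of width at most $d$. Deleting the entries $z(a+i)$ with $i\in\dom\gamma$, and standardizing, gives the \emph{core} $z^\circ\in O_{a,j(\gamma)}$ of $z$.

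To a placement $\gamma$ of size $k$ and deficiency $j$ we attach $u_\gamma,u'_\gamma\in\fS_k$:
\begin{itemize}
\item $u'_\gamma$ maps $\dom\gamma$ increasingly onto $\{j+1,\ldots,k\}$, and its complement increasingly onto $\{1,\ldots,j\}$;
\item $u_\gamma$ is increasing on $\{1,\ldots,j\}$, and $u_\gamma u'_\gamma$ agrees with $\gamma$ on $\dom\gamma$.
\end{itemize}
As $\gamma$ varies, $(u_\gamma,u'_\gamma)$ runs once through the pairs $(u,u')$ in which $u$ is minimal in $u\fS_j$ and $u'$ is minimal in $(\fS_j\times\fS_{k-j})u'$. Put $l(\gamma)=l(u_\gamma)+l(u'_\gamma)$.

\begin{lem}\label{lem:factor}
The map $y\mapsto u_\gamma yu'_\gamma$ is a bijection from $O_{a,j(\gamma)}$ onto the set of $z\in E_{a,k}$ with placement $\gamma$. Its inverse is $z\mapsto z^\circ$. Moreover $l(z)=l(z^\circ)+l(\gamma)$.
\end{lem}

\begin{proof}
The first two claims follow from the definitions. Put $j=j(\gamma)$ and $y=z^\circ$. Right multiplication by $u'_\gamma$ moves the fixed points $a+j+1,\ldots,a+k$ of $y$ to the left, keeping their order, past entries that are at most $a$. So $l(yu'_\gamma)=l(y)+l(u'_\gamma)$.

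A pair of values whose order is reversed by $u_\gamma$ consists of a value greater than $a+j$ and a smaller value in the window. In $yu'_\gamma$ the smaller one comes first. Indeed, the values $a+1,\ldots,a+j$ occupy positions at most $a$, and the larger values appear in the window in increasing order. So the lengths add again.
\end{proof}

A \emph{letter} is a placement $\gamma$ of size $j^+(\gamma)+1\le d+1$ having no pair $(i,\gamma(i))$ with both entries greater than $1$. Let $\Sigma_d$ be the set of letters. An element of $E_{a,j+1}$ lies in $O_{a+1,j}$ exactly when its placement is a letter. Hence
\begin{equation}\label{shift}
 O_{a+1,j}=\bigsqcup_{\gamma\in\Sigma_d,\ j^+(\gamma)=j}u_\gamma\,O_{a,j(\gamma)}\,u'_\gamma .
\end{equation}

Starting from $z\in O_{n,0}$ and applying \eqref{shift} repeatedly, we obtain letters $\gamma_n,\ldots,\gamma_1$ and arrive at the empty permutation $\emptyset\in O_{0,0}$. The word $\gamma_1\cdots\gamma_n$ is the \emph{code} of $z$. By Lemma~\ref{lem:factor},
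\begin{equation}\label{length}
 l(z)=l(\gamma_1)+\cdots+l(\gamma_n).
\end{equation}
The codes are exactly the words with $j(\gamma_1)=0$, $j^+(\gamma_a)=j(\gamma_{a+1})$ for $a<n$, and $j^+(\gamma_n)=0$.

The letter $\gamma_a$ can be read directly from $z$. Number the positions $\{a\}\cup\{i>a:z(i)\le a\}$ and the values $\{a\}\cup\{z(i)>a:i\le a\}$ increasingly from $1$ to $r_a(z)+1$. In this numbering, $\gamma_a$ records the entry in position $a$ if $z(a)\ge a$, and the entry with value $a$ if $z^{-1}(a)\ge a$. This is a variant of the encoding of permutations by labeled Motzkin paths \cite{FZ}.

\section{Two Finiteness Lemmas}\label{sec:finite}

The first lemma concerns multiplication by the generators in a window of fixed size. Fix $j$, and let $\fS_j$ act on the $a$-th summand of $\bigoplus_{a\ge0}\cH(\fS_{a+j})$ through $G_j$. Let $\cA_j$ be the ring generated by the coefficients, in the basis $\{C_z\}$, of left and right multiplication by $H_{s_1},\ldots,H_{s_{j-1}}\in\cH(\fS_j)$ on this direct sum.

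\begin{lem}\label{lem:cells}
The ring $\cA_j$ has finite rank.
\end{lem}

\begin{proof}
Fix $a$ for the moment and write $G=G_j$. Following \cite{Geck03}, we use the basis $C_yH_u$ of $\cH(\fS_{a+j})$, where $y\in G$ and $u$ is minimal in $Gu$. Its blocks are indexed by $u$ and ordered compatibly with length. Let $R$ be the ring generated by the coefficients of right multiplications on $\cH(G)$. Let $\cE$ consist of the block matrices with entries in $R[v^{\pm1}]$.

Every element of $\cH(\fS_{a+j})$ has the form $\sum_{u'}g_{u'}H_{u'}$ with $g_{u'}\in\cH(G)$. Applying this to $H_uh$ shows that right multiplication by any $h$ lies in $\cE$. Applying it to $\overline{H_u}$ shows that the map $\Psi:C_yH_u\mapsto C_y\overline{H_u}$ lies in $\cE$ and is unitriangular. The $C_yH_u$ span the same $\bbZ[v]$-lattice as the $H_{yu}$ and agree with them modulo $v$. By Lemma~\ref{lem:canon}, the map $U:C_yH_u\mapsto C_{yu}$ and its inverse lie in $\cE$.

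With $I_i$ as in Fact~\ref{fact:P15}, put $F_i=\bigoplus_uI_iH_u$. This module is stable under $\cE$, so it is spanned by the $C_{yu}$ with $C_y\in I_i$. In the basis $\{C_{yu}\}$, right multiplications have matrices in $\cE$. Left multiplication by $g\in\cH(G)$ has matrix $U^{-1}(L_g\otimes1)U$, where $L_g$ is its matrix on $\cH(G)$. On $F_i/F_{i-1}$ the coefficients of $L_g\otimes1$ commute with $\cE$, by Fact~\ref{fact:P15}. So on this quotient the left coefficients are those of $L_g\otimes1$, and they commute with the right coefficients. In particular, on the associated graded module the left coefficients generate a quotient of a ring of finite rank that does not depend on $a$.

Exchanging left and right gives a second filtration $F'$ of length $m$. Both filtrations are spanned by basis vectors and are stable under $\cA_j$. Take a common refinement of length $m^2$, and sum over $a$. On the associated graded module, $\cA_j$ acts through two commuting rings of finite rank. If $\mathfrak n$ is the kernel of this action, then $\cA_j/\mathfrak n$ has finite rank and $\mathfrak n^{m^2}=0$.

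The ring $\cA_j$ has finitely many generators. Choose $t$ so that the words of length at most $t$ in them span $\cA_j/\mathfrak n$. Each word of length $t+1$ then differs from a combination of shorter words by an element of $\mathfrak n$. The product of $m^2$ such differences vanishes. Expanding it expresses any word of length $m^2(t+1)$ as a combination of shorter words. So finitely many words span $\cA_j$.
\end{proof}

The second lemma concerns restriction. Define $\rho:\cH(\fS_n)\to\cH(\fS_{n-1})$ by $\rho(H_x)=H_x$ if $x(n)=n$, and $\rho(H_x)=0$ otherwise. It is a map of $\cH(\fS_{n-1})$-bimodules. We bound its degree by comparing it with the partial Markov trace in the $\mathfrak{sl}_N$ quotient of the Hecke algebra.

\begin{lem}\label{lem:degree}
Suppose that no $x\le z$ has a decreasing subsequence of length $N+1$, where $N\ge1$. Write $\rho(C_z)=\sum_yf_yC_y$. Then each $f_y$ lies in $\bbZ[v]$ and has degree at most $N^2+1$.
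\end{lem}

\begin{proof}
The change of basis between $\{H_x\}$ and $\{C_x\}$ is unitriangular over $\bbZ[v]$. So $f_y\in\bbZ[v]$, and $f_y=0$ unless $y\le z$. We may assume $n\ge2$. Put $s=s_{n-1}$ and $[i]=(v^i-v^{-i})/(v-v^{-1})$.

Work in $\cH(\fS_{n+N-1})$, and let $J$ be the ideal of Fact~\ref{fact:ideal}. Let $K$ be the symmetric group on $\{n,\ldots,n+N-1\}$, with longest element $w_K$, and put $\epsilon=C_{w_K}$. Let $\epsilon_+\in J$ be the corresponding element for $\{n-1,\ldots,n+N-1\}$. Then $\epsilon$ commutes with $\cH(\fS_{n-1})$, and $\epsilon^2=[N]!\,\epsilon$.

Both $\epsilon H_s\epsilon$ and $\epsilon_+-v^N\epsilon$ are supported on $KsK$. On both, each generator of $\cH(K)$ acts by $v^{-1}$ from either side. So they are proportional. Apply the character $H_{s_i}\mapsto v^{-1}$ and use $[N+1]-v^N=v^{-1}[N]$ to find the ratio:
\[
 \epsilon H_s\epsilon=[N-1]!\,(\epsilon_+-v^N\epsilon)\equiv-v^N[N-1]!\,\epsilon\pmod J .
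\]

Put $f=\rho(C_z)$, and write $C_z=f+\sum_ig_iH_sg'_i$ with $g_i,g_i'\in\cH(\fS_{n-1})$. Let $\sigma=\sum_ig_ig'_i$. Applying the bar involution and then $\rho$ gives $f=\bar f+(v-v^{-1})\bar\sigma$. Hence $\sigma=(f-\bar f)/(v-v^{-1})$, and modulo $J$
\[
 \epsilon C_z\epsilon\equiv[N-1]!\,\bigl([N]f-v^N\sigma\bigr)\epsilon
 =[N-1]!\sum_y\frac{v^N\bar f_y-v^{-N}f_y}{v-v^{-1}}\,C_{yw_K}.
\]
If $f_y\ne0$, then $yw_K$ has no decreasing subsequence of length $N+1$. So the displayed scalar is the coefficient of $C_{yw_K}$ in $\epsilon C_z\epsilon$.

Since $\epsilon=\sum_{x\in K}v^{l(w_K)-l(x)}H_x$, that coefficient has degree at most $2l(w_K)=N(N-1)$. If $f_y$ has degree $\delta>2N$, the displayed scalar has degree at least $\delta-N-1$. Therefore $\delta\le\max(2N,N^2+1)=N^2+1$.
\end{proof}

Lemma~\ref{lem:degree} applies with $N=2d+1$ to every $z$ of width at most $d$. To see this, suppose $z(i_1)>\cdots>z(i_{2d+2})$ with $i_1<\cdots<i_{2d+2}$, and put $c=i_{d+1}$. If $z(c)>c$, the first $d+1$ of these entries show that $r_c(z)>d$. Otherwise the last $d+1$ of them do.

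\section{The Window Ring}\label{sec:ring}

We now treat all values of $a$ at once. For $0\le k\le d+1$ and $0\le j\le d$ put
\[
 \cM_k=\bigoplus_{a\ge0}\ \bigoplus_{z\in E_{a,k}}AH_z,\qquad
 \cN_j=\bigoplus_{a\ge0}\ \bigoplus_{z\in O_{a,j}}AH_z\ \subset\ \cM_j .
\]
A basis vector always carries its index $a$, which we omit from the notation. The $C_z$ with $z\in E_{a,k}$ form a basis of $\cM_k$.

The projection $\pi:\cM_j\to\cN_j$ that kills the other $H_z$ is a map of $\cH(G_j)$-bimodules. It kills $C_z$ when $r_a(z)<j$. For $z\in O_{a,j}$ put $n_z=\pi(C_z)$. These vectors form a basis of $\cN=\bigoplus_j\cN_j$. Coefficients of operators on $\cN$ are always taken in this basis.

For a placement $\gamma$ of size $k$, define $\Theta_\gamma:\cN_{j(\gamma)}\to\cM_k$ by $\Theta_\gamma(n)=H_{u_\gamma}nH_{u'_\gamma}$. By Lemma~\ref{lem:factor}, it sends $H_{z^\circ}$ to $H_z$. Therefore
\begin{equation}\label{decomp}
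 \cM_k=\bigoplus_\gamma\Theta_\gamma(\cN_{j(\gamma)}).
\end{equation}
For $z\in E_{a,k}$ with placement $\gamma$, put $m_z=\Theta_\gamma(n_{z^\circ})$. The $m_z$ span the same $\bbZ[v]$-lattice as the $H_z$ and agree with them modulo $v$. We divide this basis into blocks by placement. The blocks are ordered first by $j(\gamma)$ and then by $l(\gamma)$, with ties broken arbitrarily.

For $\gamma$ of size $j\le d$, define $p_\gamma:\cN_j\to\cN_{j(\gamma)}$ by
\begin{equation}\label{pdef}
 C_z=\sum_\gamma\Theta_\gamma(p_\gamma n_z),\qquad z\in O_{a,j}.
\end{equation}
For the empty placement, $p_\gamma$ is the identity. Every other $p_\gamma$ lowers $j$.

The \emph{window ring} $\Omega$ is the ring of operators on $\cN$ generated by
\begin{itemize}
\item the projections onto the $\cN_j$;
\item the coefficients of left and right multiplication on $\cN_j$ by the $H_s$ with $s\in G_j$ simple;
\item the coefficients of the $p_\gamma$.
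\end{itemize}
Each generator is extended by zero to the other summands of $\cN$. All of them preserve $a$.

\begin{prop}\label{prop:rank}
The ring $\Omega$ has finite rank.
\end{prop}

\begin{proof}
As a bimodule with basis, $\cN_j$ is a subquotient of $\bigoplus_a\cH(\fS_{a+j})$ spanned by Kazhdan-Lusztig basis vectors. By Lemma~\ref{lem:cells}, the generators of the first two kinds generate a ring of finite rank. A nonzero product of generators contains at most $d$ factors that lower $j$. So it remains to show that each $p_\gamma$ has finitely many nonzero coefficients.

Consider the bilinear form for which the $H_x$ are orthonormal. Left and right multiplication by $H_s$ are self-adjoint for it. Hence the coefficient of $H_{u_\gamma xu'_\gamma}=H_{u_\gamma}H_xH_{u'_\gamma}$ in $C_z$ equals the coefficient of $H_x$ in $H_{u_\gamma^{-1}}C_zH_{(u'_\gamma)^{-1}}$. This gives
\[
 p_\gamma n_z=\pi\,\rho^{\,j-j(\gamma)}\bigl(H_{u_\gamma^{-1}}\,C_z\,H_{(u'_\gamma)^{-1}}\bigr).
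\]
For $k\le d$, every element of $E_{a,k}$ has width at most $d$. So in the Kazhdan-Lusztig bases each $\rho$ in this formula has degree bounded in terms of $d$, by Lemma~\ref{lem:degree}. The same holds for the two multiplications, and $\pi$ sends basis vectors to basis vectors or to zero. Thus the powers of $v$ occurring in $p_\gamma$ lie in a range independent of $a$.
\end{proof}

Call an $A$-linear map between sums of summands in \eqref{decomp} \emph{local} if all its blocks lie in $\Omega[v^{\pm1}]$. Local maps are closed under sums and composition. The local endomorphisms of $\cM_k$ satisfy the hypotheses placed on $\cE$ in Lemma~\ref{lem:canon}.

\begin{lem}\label{lem:local}
The following maps are local.
\begin{enumerate}
\item The inclusion $\cM_k\subset\cM_{k+1}$.
\item Left and right multiplication on $\cM_k$ by elements of $\cH(G_k)$.
\item The map $U:m_z\mapsto C_z$ on $\cM_k$, which is unitriangular.
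\end{enumerate}
\end{lem}

\begin{proof}
The inclusion adds the pair $(k+1,k+1)$ to the placement and preserves the core. This proves part 1.

For part 2, let $x,x'\in G_k$ and $n\in\cN_j$. Factor $x'=g_1g_2u'$ with $(g_1,g_2)\in\fS_j\times\fS_{k-j}$ and $u'$ minimal in its coset. Since $H_{g_2}$ commutes with $n$,
\[
 H_x\,n\,H_{x'}=(H_xH_{g_2})(nH_{g_1})H_{u'} .
\]
Expand $H_xH_{g_2}$ in the elements $H_uH_g$, with $g\in\fS_j$ and $u$ minimal in $u\fS_j$. This writes $H_xnH_{x'}$ as a combination of terms $\Theta_\gamma(H_gnH_{g_1})$, with scalars independent of $a$ and $n$. Part 2 follows. Note that every $\gamma$ that occurs satisfies
\begin{equation}\label{lower}
 j(\gamma)=j,\qquad l(\gamma)\le l(x)+l(x').
\end{equation}

For part 3, let $\Psi_j:\cN_j\to\cM_j$ be the $A$-linear map $n_z\mapsto\overline{n_z}$. Applying the bar involution to \eqref{pdef} gives
\[
 \Psi_j(n_z)=\sum_\gamma\Theta_\gamma(p_\gamma n_z)-\sum_{\gamma\text{ nonempty}}\overline{H_{u_\gamma}}\;\Psi_{j(\gamma)}(\bar p_\gamma n_z)\;\overline{H_{u'_\gamma}} .
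\]
By parts 1 and 2 and induction on $j$, the map $\Psi_j$ is local. Moreover $\Psi_j(n_z)-n_z$ involves only placements of deficiency less than $j$.

Now $\overline{m_z}=\overline{H_{u_\gamma}}\,\Psi_{j(\gamma)}(n_{z^\circ})\,\overline{H_{u'_\gamma}}$. So the $A$-linear map $\Psi:m_z\mapsto\overline{m_z}$ is local. It is unitriangular by \eqref{lower}, because $\overline{H_u}-H_u$ involves only elements shorter than $u$. Lemma~\ref{lem:canon} completes the proof.
\end{proof}

Next we move the window one step to the right. For a letter $\gamma$, define $\iota_\gamma:\cN\to\cN$ as follows. If $y\in O_{a,j(\gamma)}$, then $\iota_\gamma(n_y)=n_z$, where $z=u_\gamma yu'_\gamma\in O_{a+1,j^+(\gamma)}$. The other basis vectors are sent to zero.

\begin{prop}\label{prop:shift}
For $\omega\in\Omega$ and $\gamma\in\Sigma_d$, there are $\omega_{\delta,\gamma}\in\Omega$ such that
\[
 \omega\,\iota_\gamma=\sum_{\delta\in\Sigma_d}\iota_\delta\,\omega_{\delta,\gamma}.
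\]
There are also $B_{\delta,\gamma},B^*_{\delta,\gamma}\in\Omega[v^{\pm1}]$, zero unless $j^+(\delta)=j^+(\gamma)$, such that on $\cN_{j(\gamma)}$
\begin{equation}\label{B}
 \iota_\gamma=\sum_{\delta\in\Sigma_d}\Theta_\delta\,B_{\delta,\gamma},\qquad
 \Theta_\gamma=\sum_{\delta\in\Sigma_d}\iota_\delta\,B^*_{\delta,\gamma}.
\end{equation}
In \eqref{B}, the image of $\Theta_\delta$ in the $a$-th summand of $\cM_{j^+(\delta)+1}$ is regarded as lying in the $(a+1)$-st summand of $\cN_{j^+(\delta)}$.
\end{prop}

\begin{proof}
For $j\le d$ we have $E_{a+1,j}=E_{a,j+1}$. So $\cM_{j+1}$ is identified with the part of $\cM_j$ where $a\ge1$. Let $\cN_j^+$ be the part of $\cN_j$ where $a\ge1$. By \eqref{shift}, it becomes the sum of those summands of $\cM_{j+1}$ in \eqref{decomp} that are indexed by letters. Locality of maps between the $\cN_j^+$ will refer to this decomposition.

Let $B:\cN_j^+\to\cN_j^+$ send $m_z\in\cM_{j+1}$ to $n_z$, so that $B\Theta_\gamma=\iota_\gamma$. Then $B$ is the restriction of $U$ followed by the projection onto the summands indexed by letters. By Lemma~\ref{lem:local}, $B$ is local and unitriangular. Hence $B^{-1}$ is local too. The blocks of $B$ and $B^{-1}$ give \eqref{B}.

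The operators $\omega$ that satisfy the first claim form a ring, and this ring contains the projections onto the $\cN_j$. Suppose $f:\cN_j^+\to\cN_{j'}^+$ is local, and let $f_{\delta,\gamma}$ be the blocks of the local map $B^{-1}fB$. Then $f\iota_\gamma=\sum_\delta\iota_\delta f_{\delta,\gamma}$. The $\iota_\delta$ have integer matrices, so the first claim holds for every coefficient of $f$. It therefore suffices to show that the multiplications and the maps $p_\theta$ restrict to local maps on $\cN_j^+$.

For the multiplications this is part 2 of Lemma~\ref{lem:local}, since the window of size $j$ at $a+1$ lies in the window of size $j+1$ at $a$.

Let $\theta$ be a placement of size $j$. Define $\Delta_\theta:\cM_{j+1}\to\cN^+_{j(\theta)}$ as follows. If $x$, viewed in $E_{a+1,j}$, has placement $\theta$ and core $x'$, put $\Delta_\theta(H_x)=H_{x'}$. Otherwise put $\Delta_\theta(H_x)=0$. By \eqref{pdef}, $p_\theta=\Delta_\theta UB^{-1}$ on $\cN_j^+$. The placement of $x$ at $a+1$ is determined by its placement at $a$. Passing from $x$ to $x'$ only deletes entries recorded by the placement at $a$, so it preserves the core at $a$. Thus each $\Delta_\theta\Theta_\gamma$ is zero or of the form $\Theta_{\gamma'}$. Hence $\Delta_\theta$ is local, and so is $p_\theta$.
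\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{sec:pf}

\begin{proof}[Proof of part 1]
Let $x,w\in\bigsqcup_jO_{a,j}$ and $\omega\in\Omega[v^{\pm1}]$. Define $F_\omega(x,w)\in A$ to be the coefficient of $H_x$ in $\omega(n_w)$. This is $A$-linear in $\omega$. For $x,w\in O_{n,0}$ we have $n_w=C_w$, so $F_1(x,w)=h_{x,w}$.

Suppose $a\ge1$. Using \eqref{shift}, write $x=u_\alpha x^\circ u'_\alpha$ and $w=u_\beta w^\circ u'_\beta$ for letters $\alpha,\beta$. For $\omega\in\Omega$, Proposition~\ref{prop:shift} gives
\[
 \omega(n_w)=\omega\,\iota_\beta(n_{w^\circ})=\sum_{\gamma,\delta}\Theta_\gamma\bigl(B_{\gamma,\delta}\,\omega_{\delta,\beta}\,n_{w^\circ}\bigr).
\]
Only $\gamma=\alpha$ contributes to the coefficient of $H_x$, and $\Theta_\alpha$ sends $H_{x^\circ}$ to $H_x$. Therefore
\begin{equation}\label{step}
 F_\omega(x,w)=F_{\omega'}(x^\circ,w^\circ),\qquad \omega'=\sum_\delta B_{\alpha,\delta}\,\omega_{\delta,\beta}.
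\end{equation}
The element $\omega'$ depends only on $\omega$, $\alpha$ and $\beta$.

By Proposition~\ref{prop:rank}, the torsion-free group $\Omega$ has a finite $\bbZ$-basis $\omega_1,\ldots,\omega_D$. Let $\mathbf F(x,w)$ be the column vector with entries $F_{\omega_i}(x,w)$. Apply \eqref{step} to each $\omega_i$ and expand $\omega_i'$ in the basis. We obtain matrices $\widetilde M_{\alpha,\beta}$ over $A$, independent of $a$, with
\[
 \mathbf F(x,w)=\widetilde M_{\alpha,\beta}\,\mathbf F(x^\circ,w^\circ).
\]
Let $\lambda$ be the coordinate vector of $1\in\Omega$, and let $\eta=\mathbf F(\emptyset,\emptyset)\in\bbZ^D$. Iterating gives
\[
 h_{x,w}=\lambda\,\widetilde M_{\alpha_n,\beta_n}\cdots\widetilde M_{\alpha_1,\beta_1}\,\eta .
\]
Finally $P_{x,w}=v^{l(x)-l(w)}h_{x,w}$. By \eqref{length}, we may take $M_{\alpha,\beta}=v^{l(\alpha)-l(\beta)}\widetilde M_{\alpha,\beta}$.
\end{proof}

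\begin{proof}[Proof of part 2]
Let $F^*_\omega(x,w)$ be the coefficient of $n_x$ in $\omega(H_w)$. In the notation above, Proposition~\ref{prop:shift} gives
\[
 \omega(H_w)=\omega\,\Theta_\beta(H_{w^\circ})=\sum_{\gamma,\delta}\iota_\gamma\bigl(\omega_{\gamma,\delta}B^*_{\delta,\beta}H_{w^\circ}\bigr).
\]
Hence $F^*_\omega(x,w)=F^*_{\omega''}(x^\circ,w^\circ)$ with $\omega''=\sum_\delta\omega_{\alpha,\delta}B^*_{\delta,\beta}$. Since $n_\emptyset=H_\emptyset$, the initial vector is again $\eta$. By \eqref{inversion},
\[
 P_{w_0w,\,w_0x}=(-v)^{l(x)-l(w)}F^*_1(x,w)\qquad\text{for }x,w\in O_{n,0}.
\]
We conclude as in part 1.
\end{proof}

\section{Rectangles and Other Consequences}\label{sec:appl}

\begin{cor}\label{cor:time}
Fix $d$. For $x,w\in\fS_n$ with $w$ of width at most $d$, the polynomials $P_{x,w}$ and $P_{w_0w,\,w_0x}$ can be computed with $O(n)$ operations in $\bbZ[q^{\pm1/2}]$, and with $O(n^3)$ bit operations.
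\end{cor}

\begin{proof}
One sweep from left to right finds the two codes, or finds that $x$ has width greater than $d$. In the latter case both polynomials vanish. Otherwise we multiply $\eta$ by the $n$ matrices in turn. Throughout, each entry has $O(n)$ terms, each with $O(n)$ bits.
\end{proof}

For 321-hexagon-avoiding $w$, the intersection cohomology of the Schubert variety $X_w$ has Poincar\'e polynomial $(1+q)^{l(w)}$ \cite{BW}. In any fixed width, this product of scalars is replaced by a product of matrices.

\begin{cor}\label{cor:IH}
Fix $d$. There are matrices $N_\beta$ for $\beta\in\Sigma_d$, and vectors $\lambda',\eta'$, such that every $w$ of width at most $d$, with code $\beta_1\cdots\beta_n$, satisfies
\[
 \sum_i\dim\IH^{2i}(X_w)\,q^i=\lambda'\,N_{\beta_n}\cdots N_{\beta_1}\,\eta' .
\]
\end{cor}

\begin{proof}
By \cite[Corollary~4.9]{KL2}, the left side is $\sum_xq^{l(x)}P_{x,w}$. Let $\mathbf e_{i,j}$ be the matrix units and $\mathbf e_i$ the coordinate vectors, for $0\le i,j\le d$. Put
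\[
 N_\beta=\sum_{\alpha\in\Sigma_d}q^{l(\alpha)}\,\mathbf e_{j^+(\alpha),\,j(\alpha)}\otimes M_{\alpha,\beta},\qquad
 \lambda'=\mathbf e_0^{T}\otimes\lambda,\qquad \eta'=\mathbf e_0\otimes\eta .
\]
When the product is expanded, the first tensor factor selects exactly the words $\alpha_1\cdots\alpha_n$ that are codes. Now apply \eqref{length} and Theorem~\ref{mainthm}.
\end{proof}

Call a sequence of pairs $(x_m,w_m)$ of width at most $d$ \emph{periodic} if the word $(\alpha_1,\beta_1)(\alpha_2,\beta_2)\cdots$ formed from their codes equals $\mathbf a\,\mathbf b^m\mathbf c$ for fixed words $\mathbf a,\mathbf b,\mathbf c$.

\begin{cor}\label{cor:rational}
For a periodic sequence, the polynomials $P_{x_m,w_m}$ satisfy a linear recurrence in $m$ of order at most $D$, with coefficients independent of $m$. Hence $\sum_mP_{x_m,w_m}z^m$ is a rational function of $z$.
\end{cor}

\begin{proof}
Apply the Cayley-Hamilton theorem to the product of the matrices along $\mathbf b$.
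\end{proof}

Let $R_{k,m}=[k+1,\ldots,k+m,1,\ldots,k]$. Its heap is a $k\times m$ rectangle. Billey and Warrington \cite[Section~7]{BW} found the generating function of $P_{e,R_{k,m}}$ for $k=2$, proving a conjecture of Haiman that was also proved in \cite{BS}, and for $k=3$. For $k,m\ge4$ the permutation contains the hexagon, and their method does not apply.

\begin{cor}\label{cor:rect}
For every $k$, the series $\sum_mP_{e,R_{k,m}}z^m$ is a rational function of $z$.
\end{cor}

\begin{proof}
The permutation $R_{k,m}$ has width at most $k$. Let $m\ge k$. Its letter $\gamma_a$ is as follows.
\begin{itemize}
\item For $a\le k$, it has size $a+1$ and consists of $(1,a+1)$ and $(a+1,1)$.
\item For $k<a\le m$, it has size $k+1$ and consists of $(1,k+1)$ alone.
\item For $a>m$, it is empty and has size $k+m-a+1$.
\end{itemize}
Every letter of the identity $e$ is the placement $\{(1,1)\}$ of size $1$. So the pairs $(e,R_{k,m})$ with $m\ge k$ form a periodic sequence, and Corollary~\ref{cor:rational} applies.
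\end{proof}

\section{Example}\label{sec:example}

The smallest case already shows why $\Omega$ must contain the individual coefficients of the maps $p_\gamma$.

\begin{exmp}
Take $d=1$, $y\in O_{a,1}$ and $s=s_{a+1}$. Here \eqref{pdef} reads $C_y=n_y+\rho(C_y)$. Suppose that $\rho(C_y)=vg_1+v^2g_2$, where $g_1,g_2$ are integer combinations of Kazhdan-Lusztig basis vectors of $\cH(\fS_a)$. Both commute with $C_s=H_s+v$, so
\begin{align*}
 C_sC_yC_s-g_1C_s={}&H_sn_yH_s+v(H_sn_y+n_yH_s)+v^2n_y\\
 &+\bigl(v^2g_1+(v+v^3)g_2\bigr)C_s .
\end{align*}
The left side is bar-invariant, and the right side is congruent to $H_{sys}$ modulo $v$. Hence both equal $C_{sys}$. Restricting gives
\[
 \rho(C_{sys})=v^2(C_y+g_2).
\]
Thus the next step depends on $g_2$ separately, and its output again has the assumed form.

Apply this to the transpositions $t_n=(1,n)$, which satisfy $t_{n+1}=s_nt_ns_n$. For $t_2$ we have $g_1=1$ and $g_2=0$, so $h_{e,t_3}=v^3$. For $n\ge3$ we have $g_1=0$, so $h_{e,t_{n+1}}=(1+v^2)h_{e,t_n}$. Since $l(t_n)=2n-3$, we recover the known formula $P_{e,t_n}=(1+q)^{n-3}$; compare \cite{SSV,Marietti}.
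\end{exmp}

\end{document}
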